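\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Vector-like Einstein's equations for $D$-dimensional gravity
without spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In spherical symmetry Einstein's equations determine the gradient of
$r^{D-3}(1+\Delta)$, where $r$ is the radius and $\Delta=-(\nabla r)^2$.
We remove the symmetry assumption. On any expanding null hypersurface with
closed spin sections, in any dimension $D\ge4$, we prove an exact equation of
the same form. Its source is the flux of matter along a generalized Kodama
vector plus a radiation term. It yields a quasi-local mass which, under the
dominant energy condition, is nonnegative and does not decrease along
uniformly expanding null flows. This mass vanishes in flat space and equals
the irreducible mass on marginally trapped surfaces.
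\end{abstract}
\maketitle

Let $\mathcal N$ be a smooth null hypersurface in a $D$-dimensional
space-time with metric $g$ of signature $(-+\dots+)$, $D\ge4$. Its sections
$\Sigma$ have dimension $n=D-2$. We assume that they are closed spin
manifolds, for example topological spheres, and that the expansion of
$\mathcal N$ vanishes nowhere. No symmetry is assumed.

In the special case $ds^2=g_{ik}dx^idx^k+r^2(x)\,d\sigma_n^2$, where
$i,k=0,1$ and $d\sigma_n^2$ is the unit sphere, the two invariants $r$ and
$\Delta=-g^{ik}r_{,i}r_{,k}$ obey the vector-like equations \cite{Ber}
\begin{equation}
\label{old}
\bigl(r^{n-1}(1+\Delta)\bigr)_{,i}=\frac{16\pi G_D}{n}\,r^n
\bigl(T_i^k\,r_{,k}-T^k_k\,r_{,i}\bigr).
\end{equation}
We shall define $r$ and $\Delta$ for an arbitrary section and find the
equation that replaces Eqn.(\ref{old}) along $\mathcal N$.

There is a unique null vector field $l$ tangent to $\mathcal N$ whose
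expansion equals $n$. It may be future or past directed. On a section
$\Sigma$ let $k$ be the second null normal, $g(l,k)=-1$, and let $e_A$,
$A=1,\dots,n$, be an orthonormal frame. Repeated capital indices are summed.
We write $\hat\nabla$ for the space-time connection, $G$ for the Einstein
tensor, and $\nabla$, ${}^{(n)}R$ for the connection and the curvature scalar
of $\Sigma$. The extrinsic geometry is defined by
\begin{equation}
\label{geom}
\begin{gathered}
\hat\nabla_l l=\kappa l,\qquad
\hat\nabla_A l=\chi_{AB}e_B+\Omega_A l,\qquad
\hat\nabla_A k=\bar\chi_{AB}e_B-\Omega_A k,\\
\chi_{AB}=\delta_{AB}+\sigma_{AB},\qquad s=-\tfrac2n\,\bar\chi_{AA}.
\end{gathered}
\end{equation}
The shear $\sigma$ is symmetric and traceless, and $n^2s$ is the squared norm
of the mean curvature vector. Thus $s>0$ on untrapped sections and $s\le0$ on
trapped or marginally trapped ones.

Let the section move along $\mathcal N$ with velocity $\partial_\tau=fl$,
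where $f$ is any smooth function, and denote $\partial_\tau$ by a dot. The
induced metric changes at the rate $2f\chi$, and the area element at the
relative rate $nf$. We keep the frame orthonormal by giving it the Lie
derivative $-f\chi_{AB}e_B$. All tensor and spinor components refer to this
frame. Then
\begin{align}
n(\kappa-1)&=|\sigma|^2+G(l,l),\label{ray}\\
\dot\Omega_A&=\nabla_A(f\kappa)-\nabla_B(f\chi_{AB})-f\chi_{AB}\Omega_B
+f\bigl(G(l,e_A)-n\Omega_A\bigr),\label{om}\\
\dot s&=-f(\kappa+n)s+\frac fn\bigl({}^{(n)}R-2\nabla_A\Omega_A
-2|\Omega|^2-2G(l,k)\bigr)
-\frac2n\bigl(\nabla^2f+2\Omega_A\nabla_Af\bigr).\label{s}
\end{align}
These are the standard null structure equations (see, e.g., \cite{Cao}) in
our normalization. The first is the Raychaudhuri equation. To obtain the other
two, differentiate the definitions of $\Omega$ and $\bar\chi$, commute the
derivatives, and use
$\hat\nabla_\tau k=(\nabla_Af+f\Omega_A)e_A-f\kappa k$. The space-time
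curvature $\hat R$ is then removed by the traced Codazzi and Gauss equations,
\begin{align*}
-g(\hat R(l,e_A)l,k)&=G(l,e_A)-\nabla_B\chi_{AB}-n\Omega_A
+\chi_{AB}\Omega_B,\\
g(\hat R(l,e_A)k,e_A)-\chi_{AB}\bar\chi_{AB}
&=G(l,k)-\tfrac12{}^{(n)}R-n\bar\chi_{AA}.
\end{align*}

The difficult term is ${}^{(n)}R$ in Eqn.(\ref{s}). On a round sphere it is
known, and for $n=2$ its integral is topological. In general we control it by
a smooth complex spinor field $\psi$ on $\Sigma$. Let $\gamma_A$ be the
anti-Hermitian Dirac matrices,
$\gamma_A\gamma_B+\gamma_B\gamma_A=-2\delta_{AB}$, and let $(\ ,\ )$ be the
real part of the Hermitian product. We put
\begin{equation}
\label{phi}
\varphi=\tfrac2n\gamma_A\bigl(\nabla_A-\tfrac12\Omega_A\bigr)\psi,\qquad
P_A=\bigl(\nabla_A-\tfrac12\Omega_A\bigr)\psi+\tfrac12\gamma_A\varphi,\qquad
\rho=|\psi|^2,\qquad V_A=(\gamma_A\psi,\varphi),
\end{equation}
so that $\gamma_AP_A=0$. At each point we split
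$\varphi=\varphi_\parallel+\varphi_\perp$, where $\varphi_\parallel$ is the
orthogonal projection on the \emph{real} span of the spinors $\gamma_A\psi$.
At a zero of $\psi$ this means $\varphi_\parallel=0$. Since
$(\gamma_A\psi,\gamma_B\psi)=\rho\,\delta_{AB}$, we have
$|V|^2=\rho|\varphi_\parallel|^2$.

Our first invariant is the area radius, defined by $|\Sigma|=\omega_nr^n$,
where $\omega_n$ is the area of the unit sphere. The second one is
\begin{equation}
\label{delta}
\Delta=\frac{\mathcal A}{\mathcal B},\qquad
\mathcal A=\oint_\Sigma\bigl(|\varphi_\parallel|^2-s\rho\bigr),\qquad
\mathcal B=\oint_\Sigma|\varphi_\perp|^2,
\end{equation}
defined when $\mathcal B>0$. The values of $\psi$ and $\varphi$ at a point
can be prescribed freely, and the real dimension of the spinor space exceeds
$n$, so spinors with $\mathcal B>0$ exist. For the moment $\Delta$ depends on
$\psi$. We shall remove this dependence later by minimizing.

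We need two facts of spin geometry. The first is the Lichnerowicz formula,
which can be written as
\[
\nabla_A\bigl(\nabla_A\psi+\gamma_A\gamma_B\nabla_B\psi,\psi\bigr)
=\tfrac14{}^{(n)}R\,\rho+|\nabla\psi|^2-|\gamma_A\nabla_A\psi|^2 .
\]
By Eqn.(\ref{phi}),
\begin{align*}
4|\nabla\psi|^2&=4|P|^2+n|\varphi|^2+2\Omega_A\nabla_A\rho-|\Omega|^2\rho,\\
4|\gamma_A\nabla_A\psi|^2&=n^2|\varphi|^2+2n\Omega_AV_A+|\Omega|^2\rho,\\
2\bigl(\nabla_A\psi+\gamma_A\gamma_B\nabla_B\psi,\psi\bigr)
&=\nabla_A\rho-nV_A-\rho\Omega_A .
\end{align*}
Hence, with $Z_A=\nabla_A\rho-nV_A-2\rho\Omega_A$,
\begin{equation}
\label{lich}
\rho\bigl({}^{(n)}R-2\nabla_A\Omega_A-2|\Omega|^2\bigr)
=n(n-1)|\varphi|^2-4|P|^2+2n\Omega_AV_A+2\nabla_AZ_A .
\end{equation}
The second is the Bourguignon--Gauduchon formula for the variation of the
Dirac operator \cite{BG}. For a metric changing at the rate $2f\chi$, and with
frames identified as above, it reads
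\begin{equation}
\label{bg}
\partial_\tau(\gamma_A\nabla_A)=-f\chi_{AB}\gamma_A\nabla_B
+\tfrac12\bigl(n\nabla_Af-\nabla_B(f\chi_{AB})\bigr)\gamma_A .
\end{equation}

Now choose $\psi$ arbitrarily on one section and carry it along the generators
by
\begin{equation}
\label{tr}
\dot\psi=\tfrac12f\kappa\,\psi .
\end{equation}
We differentiate $\varphi$ with the help of Eqns.(\ref{om}), (\ref{bg}) and
(\ref{tr}). The terms $\nabla_A(f\kappa)$ and $\nabla_B(f\chi_{AB})$ cancel.
Using $\sigma_{AB}\gamma_A\gamma_B=0$, we get
\begin{equation}
\label{phidot}
\dot\varphi=f\bigl(\tfrac12\kappa-1\bigr)\varphi
-\frac{2f}{n}\sigma_{AB}\gamma_AP_B
+\Bigl(\nabla_Af+f\Omega_A-\frac fnG(l,e_A)\Bigr)\gamma_A\psi .
\end{equation}

Let $u$ be any smooth function on the moving section, and put
\begin{equation}
\label{eta}
\eta=\varphi_\parallel-u\varphi_\perp,\qquad
w=(\eta,\varphi)=|\varphi_\parallel|^2-u|\varphi_\perp|^2,\qquad
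E=w-s\rho .
\end{equation}
Eqn.(\ref{tr}) only multiplies $\psi$ by a positive factor, so the projection
defining $\varphi_\parallel$ is constant along each generator. Therefore
$\dot w=2(\eta,\dot\varphi)-\dot u|\varphi_\perp|^2$. This holds at the zeros
of $\psi$ too, and $w$, $\dot w$ are bounded, so we may differentiate under
the integral sign. Since $(\eta,\gamma_A\psi)=V_A$, Eqn.(\ref{phidot}) gives
\begin{equation}
\label{V1}
\dot w=-\dot u|\varphi_\perp|^2+f(\kappa-2)w
+\frac{4f}{n}\sigma_{AB}(P_B,\gamma_A\eta)
+2V_A\Bigl(\nabla_Af+f\Omega_A-\frac fnG(l,e_A)\Bigr).
\end{equation}
On the other hand, Eqns.(\ref{s}), (\ref{lich}) and (\ref{tr}) give
\begin{equation}
\label{V2}
\begin{split}
\partial_\tau(s\rho)={}&f\Bigl(-ns\rho+(n-1)|\varphi|^2-\frac4n|P|^2
+2\Omega_AV_A-\frac2n\rho\,G(l,k)\Bigr)\\
&+\frac2n\bigl(f\nabla_AZ_A-\rho\nabla^2f-2\rho\Omega_A\nabla_Af\bigr).
\end{split}
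\end{equation}
We subtract Eqn.(\ref{V2}) from Eqn.(\ref{V1}) and add $nfE$. The terms
$\Omega_AV_A$, which have no sign, cancel for every $u$. This is the reason
why only $\varphi_\perp$ carries the weight $u$ in Eqn.(\ref{eta}). The terms
with $Z$ and with derivatives of $f$ form a divergence. The terms with $w$ and
$|\varphi|^2$ combine, by Eqn.(\ref{ray}), into $f$ times
\[
(\kappa-2+n)w-(n-1)|\varphi|^2
=\frac wn\bigl(|\sigma|^2+G(l,l)\bigr)-(n-1)(1+u)|\varphi_\perp|^2 .
\]
Finally, we complete a square by means of
$w=|\eta|^2-u(1+u)|\varphi_\perp|^2$ and
$\sum_B|\sigma_{AB}\gamma_A\eta|^2=|\sigma|^2|\eta|^2$. The outcome is the
local identity
\begin{equation}
\label{loc}
\dot E+nfE=-\bigl(\dot u+(n-1)f(1+u)\bigr)|\varphi_\perp|^2
+\frac fn\bigl(G(l,\xi)+\Theta\bigr)
+\frac2n\nabla_A\bigl(\rho\nabla_Af-fZ_A\bigr),
\end{equation}
where
\begin{align}
\xi&=w\,l+2\rho\,k-2V_Ae_A,\label{xi}\\
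\Theta&=\sum_B\bigl|2P_B+\sigma_{AB}\gamma_A\eta\bigr|^2
-u(1+u)|\sigma|^2|\varphi_\perp|^2 .\label{theta}
\end{align}
The integral of the left hand side over $\Sigma$ is the derivative of
$\oint E$. Let us take $u=\Delta(\tau)$, which makes $\oint E$ vanish
identically, and use Einstein's equations $G=8\pi G_DT$. We obtain
\begin{equation}
\label{V}
\dot\Delta+(n-1)\bar f\,(1+\Delta)
=\frac1{n\mathcal B}\oint f\bigl(8\pi G_D\,T(l,\xi)+\Theta\bigr),
\qquad \bar f=\frac1{\mathcal B}\oint f|\varphi_\perp|^2 .
\end{equation}
For $f=1$ the area element grows at the same relative rate everywhere, and
$\dot r=r$. This is the uniformly expanding flow, and it can be started from
any section. Along it
\begin{equation}
\label{Vf}
\boxed{\ \frac{d}{d\tau}\Bigl(r^{D-3}(1+\Delta)\Bigr)
=\frac{r^{D-3}}{(D-2)\,\mathcal B}
\oint\bigl(8\pi G_D\,T(l,\xi)+\Theta\bigr).\ }
\end{equation}
Eqns.(\ref{V}) and (\ref{Vf}) are our main result. \emph{They hold exactly,
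in every dimension $D\ge4$, for every spinor transported by Eqn.(\ref{tr}) for
which $\mathcal B>0$.}

Let us see how Eqn.(\ref{old}) is contained in them. On a symmetry sphere
$l(r)=r$, $\sigma=\Omega=0$ and $s=(\nabla r)^2/r^2$. Take a Killing spinor,
$\nabla_A\psi=-\gamma_A\psi/2r$. It has constant length and remains Killing
under Eqn.(\ref{tr}) with $f=1$. Then $\varphi=\varphi_\perp=\psi/r$ and
$P_A=0$. So Eqn.(\ref{delta}) gives $\Delta=-(\nabla r)^2$, and $\Theta=0$.
The vector
\[
\xi=\rho\,(2k-\Delta\,l/r^2)=\rho\,(2\nabla r/r+4k)
\]
is orthogonal to $\nabla r$, and so is proportional to the Kodama vector
\cite{Kod}. The two-dimensional trace of $T$ is $-2T(l,k)$, and
Eqn.(\ref{Vf}) becomes Eqn.(\ref{old}) contracted with $l^i$. The two null
hypersurfaces through the sphere give the two components.

None of Einstein's equations is lost in the new form. Suppose that
Eqn.(\ref{V}) holds with some tensor $T$ for all $f$ and $\psi$. Comparison
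with Eqn.(\ref{loc}) gives $(G-8\pi G_DT)(l,\xi)=0$ wherever $\psi\neq0$. At a
given point we may prescribe $\psi\ne0$ and $\varphi=X_A\gamma_A\psi$ with any
real $X_A$, and arrange $\mathcal B>0$ elsewhere. Then
$\xi=\rho(|X|^2l+2k-2X_Ae_A)$, and these vectors span the tangent space. Every
null direction at every point is tangent to a small light cone, whose sections
are spheres. Thus \emph{Eqn.(\ref{V}), imposed on all small light cones, is
equivalent to the full system of Einstein's equations.}

The sign of $\Delta$ also keeps its causal meaning. From Eqn.(\ref{xi}),
\begin{equation}
\label{norm}
g(\xi,\xi)=4|V|^2-4\rho w=4u\,\rho\,|\varphi_\perp|^2 .
\end{equation}
So, wherever $\rho|\varphi_\perp|^2\ne0$, the vector $\xi$ in Eqn.(\ref{Vf})
is timelike for $\Delta<0$, null for $\Delta=0$ and spacelike for $\Delta>0$.
The Kodama vector behaves in the same way in $R$-regions, on apparent horizons
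and in $T$-regions.

We turn to the consequences and assume from now on the dominant energy
condition. For $u\le0$ we have $w\ge0$. By Eqn.(\ref{norm}), $\xi$ is then zero
or causal with the time orientation of $l$. Together with Eqn.(\ref{theta})
this gives
\begin{equation}
\label{pos}
G(l,\xi)\ge0,\qquad\Theta\ge0\qquad\mbox{for }-1\le u\le0 .
\end{equation}
To remove the choice of the spinor, let $\Delta_*(\Sigma)$ be the largest
constant $u\le0$ such that $\mathcal A\ge u\mathcal B$ for all smooth $\psi$
on $\Sigma$, or $-\infty$ if there is none. We define the mass
\begin{equation}
\label{M}
M(\Sigma)=\frac{n\,\omega_n}{16\pi G_D}\,r^{n-1}(1+\Delta_*).
\end{equation}
It depends only on the metric and spin structure of $\Sigma$ and on $\Omega$
and $s$.

Let $M(\Sigma_0)\ge0$. On the part of $\mathcal N$ beyond $\Sigma_0$ define
$t\ge0$ by $l(t)=1$, $t|_{\Sigma_0}=0$, and take
\[
u=-1+\bigl(1+\Delta_*(\Sigma_0)\bigr)e^{-(n-1)t}.
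\]
This function lies in $[-1,0]$ and annihilates the first term on the right of
Eqn.(\ref{loc}). Choose any spinor on any section $\Sigma_1$ beyond
$\Sigma_0$, and carry it back to $\Sigma_0$ by Eqn.(\ref{tr}), along a motion
with $f\ge0$. By Eqns.(\ref{loc}) and (\ref{pos}),
\begin{equation}
\label{mon}
\oint_{\Sigma_1}E\ \ge\ \oint_{\Sigma_0}E\ \ge\ 0 .
\end{equation}
If $t$ is constant on $\Sigma_1$, this says that $\Delta_*(\Sigma_1)\ge u$,
while $r_1=r_0e^t$. Hence $M(\Sigma_1)\ge M(\Sigma_0)$. \emph{Once
nonnegative, the mass never decreases along the uniformly expanding null
flow.} The intermediate sections need not be untrapped.

In two cases the mass is easily computed. If $s\le0$ everywhere, then
$\mathcal A\ge0$ for all $\psi$, and $\Delta_*=0$. So \emph{on trapped and
marginally trapped sections $M$ equals the irreducible mass
$n\omega_nr^{n-1}/16\pi G_D$.}

Next, let $\Omega=0$ and let $s$ be constant. Let $\mu>0$ be the smallest
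modulus of an eigenvalue of $\gamma_A\nabla_A$. For $-1\le u\le0$ we have
\[
\mathcal A-u\mathcal B\ \ge\ \oint\bigl(-u|\varphi|^2-s\rho\bigr)
\ \ge\ \Bigl(-\frac{4\mu^2}{n^2}u-s\Bigr)\oint\rho .
\]
Both steps are equalities for a lowest eigenspinor, because it has
$\varphi_\parallel=0$. Therefore
\begin{equation}
\label{expl}
\Delta_*=-\frac{n^2s}{4\mu^2},
\end{equation}
provided this number lies in $[-1,0]$. On a round sphere $\mu=n/2r$, so
\emph{$M$ is the Misner--Sharp mass \cite{MS} on symmetry spheres with
$-1\le\Delta\le0$.} Eqn.(\ref{expl}) also applies to the surfaces
$x^i=\mathrm{const}$ of every metric
$g_{ik}(x)dx^idx^k+r^2(x)h_{ab}(x,y)dy^ady^b$ in which the volume form of $h$
is independent of $x$ and has total volume $\omega_n$. There $\Omega=0$ for
both null normals, and $s=(\nabla r)^2/r^2$. Where $-1\le\Delta_*<0$, a single
function $M(x)$ is then nondecreasing in both outward null directions.

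It remains to see when the mass is nonnegative. Let $\Sigma$ be the boundary of
a compact connected spacelike spin hypersurface $\mathcal S$, with the induced
spin structure, and let $l$ point outwards. This means that
$l=\lambda(e_0+\nu)$ with $\lambda>0$, where $e_0$ is a unit normal of
$\mathcal S$ and $\nu$ is the outer unit normal of $\Sigma$ in $\mathcal S$.
The expansions $\theta_\pm$ along $\nu\pm e_0$ are $\theta_+=n/\lambda$ and
$\theta_-=n\lambda s$. We write Clifford multiplication of space-time spinors
as $X\Psi$, with $XX=-g(X,X)$, and use the positive product defined by $e_0$.
Witten's identity \cite{Wit} states that
\begin{equation}
\label{W}
\int_{\mathcal S}\Bigl(|\hat\nabla\Psi|^2+\tfrac12G(e_0,\zeta)
-|\mathcal D\Psi|^2\Bigr)=\oint_\Sigma(\nu e_A\hat\nabla_A\Psi,\Psi).
\end{equation}
Here the derivatives are tangent to $\mathcal S$, and $\mathcal D$ is their
Clifford trace, a formally self-adjoint operator of Dirac type. The causal
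vector $\zeta$ is the Dirac current, $g(\zeta,X)=-(e_0X\Psi,\Psi)$.

The $+1$ eigenbundle of the involution $e_0\nu$ is the spinor bundle of
$\Sigma$, with $\gamma_A=e_A$. Write $\Psi=\alpha+e_0\beta$, with $\alpha$ and
$\beta$ in this bundle. Put $\Omega^0=\Omega-d\ln\lambda$ and
$\mathcal D_\pm=\gamma_A(\nabla_A\pm\frac12\Omega^0_A)$. In terms of the
vector-valued second fundamental form $\mathrm{II}$, the spin connection is
$\hat\nabla_A=\nabla_A+\frac12e_B\,\mathrm{II}_{AB}
-\frac12\Omega^0_Ae_0\nu$. It follows that
\begin{equation}
\label{bd}
\nu e_A\hat\nabla_A\Psi=\bigl(\mathcal D_+\beta-\tfrac12\theta_-\alpha\bigr)
+e_0\bigl(\mathcal D_-\alpha-\tfrac12\theta_+\beta\bigr).
\end{equation}
The operators $\mathcal D_\pm$ are adjoint to each other. For
$\alpha=\lambda^{-1/2}\psi$ we have
$\mathcal D_-\alpha=\frac n2\lambda^{-1/2}\varphi$. The right hand side of
Eqn.(\ref{W}) is therefore
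\begin{equation}
\label{bd2}
\oint\Bigl(2(\mathcal D_-\alpha,\beta)-\tfrac12\theta_+|\beta|^2
-\tfrac12\theta_-|\alpha|^2\Bigr)
=\frac n2\Bigl(\mathcal A+\mathcal B
-\oint\bigl|\varphi-\lambda^{-1/2}\beta\bigr|^2\Bigr).
\end{equation}

The involution $e_0\nu$ anticommutes with $\nu$ and with $\nu e_A$. So
$\alpha=0$ is an elliptic self-adjoint boundary condition for $\mathcal D$, and
the Fredholm alternative and boundary regularity hold \cite{BB}. If
$\mathcal D\Psi=0$ and $\alpha=0$, then Eqns.(\ref{W}) and (\ref{bd2}) force
$\beta=0$ and $\hat\nabla\Psi=0$, hence $\Psi=0$. Consequently, for every
$\psi$ the equation $\mathcal D\Psi=0$ has a smooth solution with
$\alpha=\lambda^{-1/2}\psi$. For this solution the same two equations give
\begin{equation}
\label{AB}
\mathcal A+\mathcal B\ \ge\ \frac2n\int_{\mathcal S}|\hat\nabla\Psi|^2
\ \ge\ 0,
\end{equation}
that is, $\Delta_*\ge-1$.

Suppose that $\mathcal S$ carries no nonzero spinor with $\hat\nabla\Psi=0$.
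Then $\mathcal A+\mathcal B=\oint(|\varphi|^2-s\rho)$ is positive for all
$\psi\neq0$. It is the quadratic form of a self-adjoint elliptic operator on
the closed manifold $\Sigma$, so it is at least $c\oint\rho$ with $c>0$. Hence
\[
\mathcal B\le\oint|\varphi|^2\le
\bigl(1+c^{-1}\max|s|\bigr)(\mathcal A+\mathcal B),
\]
and $\Delta_*>-1$.

In Minkowski space, on the contrary, take a constant spinor with
$\partial_0\Psi=\Psi$, where the unit time vector $\partial_0$ acts by Clifford
multiplication. Its current is parallel to $\partial_0$. By Eqn.(\ref{bd}),
$\varphi=\lambda^{-1/2}\beta$, and then $\mathcal A+\mathcal B=0$ by
Eqn.(\ref{bd2}). In the frame $e_0,\nu,e_A$ we find
\[
0>g(\zeta,\zeta)=-4|\alpha|^2|\beta|^2+4\sum_A(\gamma_A\alpha,\beta)^2
=-4\rho|\varphi_\perp|^2 .
\]
So $\mathcal B>0$ and $\Delta_*\le-1$. We conclude that \emph{$M\ge0$ on the
boundary of $\mathcal S$, that $M>0$ unless $\mathcal S$ carries a nonzero
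parallel spinor, and that $M=0$ in Minkowski space, whatever the shape of the
boundary.}

As an application, let $\Sigma_0$ be trapped or marginally trapped, and let
$\mathcal N$ join it to a symmetry sphere $\Sigma_1$ of a
Schwarzschild--Tangherlini region of mass $m$. Nothing but the energy condition
is assumed in between. The generators identify $\Sigma_0$ with the unit sphere,
and its area element is $r_L^n\,d\omega$, where $r_L=r_1e^{-t}$. For a Killing
spinor on $\Sigma_1$ we have $E=(\Delta-u)\rho/r_1^2$, and Eqn.(\ref{mon})
gives
\begin{equation}
\label{pen}
m\ \ge\ \frac{n}{16\pi G_D}\oint r_L^{\,n-1}\,d\omega .
\end{equation}
For constant $r_L$ this is the Penrose inequality. Otherwise it is weaker, by
H\"older's inequality.

For brane universes one needs a cosmological term, $G+\Lambda g=8\pi G_DT$. Put
$s_0=2\Lambda/n(n+1)$ and replace $s$ by $s+s_0$ in Eqns.(\ref{delta}) and
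(\ref{eta}). This adds $-s_0f(\kappa+n)\rho$ to both sides of Eqn.(\ref{loc}).
Since $g(l,\xi)=-2\rho$, Eqn.(\ref{ray}) shows that Eqns.(\ref{V}) and
(\ref{Vf}) remain true after the substitutions
\[
\xi\to\xi-s_0\rho\,l,\qquad\Theta\to\Theta-s_0\rho|\sigma|^2 .
\]
For $\Lambda\le0$, and $T$ obeying the energy condition, both terms of the flux
keep their signs. So the monotonicity of the mass persists.

The construction has two limitations. It applies only as long as $\mathcal N$
is smooth and its expansion does not vanish. It is also adapted to one null
direction. A surface with $s\neq0$ has one equation (\ref{Vf}) and one mass for
each null normal. The two masses agree for the metrics described after
Eqn.(\ref{expl}), but we do not claim that they agree in general.

Eqn.(\ref{old}) goes back to \cite{MS,MF,BKT} for $D=4$ and was written for all
$D$ in \cite{Ber}. It has since been extended, still with symmetry, to Lovelock
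gravity \cite{MWR} and to general second order theories \cite{CR}. Without
symmetry, its counterpart for $D=4$ is the variation formula for the Hawking
mass, which is monotone along uniformly expanding null flows of untrapped
surfaces \cite{Haw,BHMS}. That formula rests on the Gauss--Bonnet theorem, and
the Hawking mass can be negative in flat space. Cao \cite{Cao} extended it to
$D>4$. There the variation of $\oint{}^{(n)}R$ leaves a term of no definite
sign, which drops out only in special cases, such as Einstein sections.

The closest spinorial work is that of Ludvigsen and Vickers \cite{LV}; see also
\cite{DM,Berg}. The transport law (\ref{tr}) is theirs, and for $D=4$, $u=-1$
Eqn.(\ref{loc}) is in substance their flux identity. They also applied it to
inequalities of Penrose type. Pairing the variation of the Dirac operator with
the twistor term $P_A$ is in the spirit of Hijazi's eigenvalue estimate
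\cite{Hij}. The proof of Eqn.(\ref{AB}) is Witten's argument with the boundary
condition of \cite{GHHP}, and we do not claim it as new. Related inequalities
and positive spinorial masses can be found in \cite{HMR,Lott,Rau,New}. What is
new here is the splitting of $\varphi$, the identity (\ref{loc}) for arbitrary
$u$, and the resulting Eqns.(\ref{Vf}) and (\ref{M}). We know of no earlier
extension of Eqn.(\ref{old}) to arbitrary sections in $D>4$ whose flux has a
definite sign.

\end{document}
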